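\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\hta}{\hat\tau}
\newcommand{\bc}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pf}{pf}

\begin{document}
\title[The local index formula without regularity assumptions]
{The local index formula for noncommutative derivatives without regularity assumptions}
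\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Junge and McDonald computed the index pairing between smooth integrable projections on a quantum Euclidean space and a Dirac operator of constant curvature. We prove a local index formula for every projection or unitary that satisfies the two compactness conditions defining the pairing. It holds for any trace preserving action of $\R^d$, $d\ge2$, and for connections of variable curvature. For Sobolev elements, down to the optimal exponent $d$, the formula is an explicit polynomial. On quantum Euclidean spaces with constant curvature, the index is a Pfaffian times an integer degree.
\end{abstract}
\maketitle

\section{Introduction}
A local index formula expresses the pairing of a $K$-theory class with a Dirac operator as the integral of a differential expression. For spectral triples such a formula is due to Connes and Moscovici \cite{CM}, and its nonunital semifinite version to Carey, Gayral, Rennie and Sukochev \cite{CGRS}. These theorems concern smooth elements, whereas the pairing exists as soon as two operators are compact. In the commutative case, the natural tool for the rough elements is the degree theory of Brezis and Nirenberg for maps of vanishing mean oscillation \cite{BN}.

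Gao, Junge and McDonald \cite{GJM} considered the quantum Euclidean space $\R_\theta$ with covariant derivatives of constant curvature,
\begin{equation}\label{ccr}
[x_j,x_l]=-i\theta_{jl},\qquad[\xi_j,x_l]=-i\delta_{jl},\qquad[\xi_j,\xi_l]=-i\theta'_{jl}.
\end{equation}
For even $d$, they computed the pairing of $D=\sum_j\xi_jc_j$ with a projection whose nonconstant part has all its derivatives in $L_1(\R_\theta)$. (We refer throughout to the 2019 preprint of \cite{GJM}.) More is known when the derivatives in $D$ commute. Andersson \cite{An} treats smooth elements for general $\R^d$-actions. Sobolev elements occur in the theory of disordered solids \cite{BES,PS,BR}. The most general result of this kind that we know is the Sobolev index theorem of Schulz-Baldes and Stoiber \cite{SS2}. It applies to elements of $W^1_p$ with $p>d$, and rests on a Besov criterion which places a commutator in $L_{d+1}$.

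In this paper we allow variable curvature and drop all smoothness and summability assumptions on the projection or unitary. Let us describe the setting; the details are in Section \ref{pre}. Let $\R^d$, $d\ge2$, act on a semifinite von Neumann algebra $(\M,\tau)$, preserving the trace. Let $\eta_1,\dots,\eta_d$ be the generators of the crossed product twisted by $\theta'$, and put
\[
\xi_j=\eta_j+A_j,\qquad D=\sum_j\xi_jc_j,\qquad F=D(1+D^2)^{-1/2},
\]
where the $A_j\in\M$ are arbitrary smooth self-adjoint elements. This connection $\nabla$ has curvature $R_{jl}=[\xi_j,\xi_l]\in\M$. The case \eqref{ccr} is $\M=M_n(\R_\theta)$, $A=0$. We encode a projection $e$ ($d$ even) or a unitary $u$ ($d$ odd) by the symmetry
\begin{equation}\label{sym}
h=(2e-1)\gamma\qquad\text{or}\qquad h=\begin{pmatrix}0&u\\u^*&0\end{pmatrix}.
\end{equation}
Let $h_0$ be the symmetry of a parallel projection $e_0$, respectively of $u=1$, and let $k=h-h_0$. We call $h$ \emph{admissible} if $k(1+D^2)^{-1/2}$ and $Fk+kF$ are compact relative to the dual trace. These are the Fredholm module conditions, under which the index pairing $\Ind(h)$ is defined.

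We write $\oint$ for the integral of forms, $\Omega(b)=b^2+\nabla b+R$ for the curvature of the superconnection $\nabla+b$, and $k_s$ for the mollification of $k$ at scale $s$. The function $\Phi$ is the fixed cut-off \eqref{Phi}.

\begin{theorem}[cf. Theorem \ref{main}]\label{A}
For every admissible $h$,
\[
\Ind(h)=\lim_{s\to0}\int_0^1\oint k_s\,\Phi\big(\Omega(h_0+rk_s)\big)\,dr .
\]
\end{theorem}

With one weak derivative, both the limit and the cut-off can be removed.

\begin{theorem}[cf. Theorem \ref{sob}]\label{B}
Let $d\le p<\infty$, and suppose that $k\in L_p$ and $\nabla_jk\in L_d+L_p$ for all $j$. Then $h$ is admissible, and for every integer $N\ge d$ with $2N+1\ge p+d$,
\begin{equation}\label{poly}
\Ind(h)=\pi^{\frac{d-1}2}\,\frac{\Gamma(N+\frac{3-d}2)}{N!}\int_0^1\oint k\,\big(r(1-r)k^2-r\nabla k-R\big)^N dr .
\end{equation}
\end{theorem}

The exponent $d$ cannot be lowered, even to $L_{d,\infty}$ (Remark \ref{sharp}). For $R=0$, $p=d+1$ and $N=d$, the right side of \eqref{poly} is the top Chern number, as in \cite{SS2}. For constant curvature it yields the formula of \cite{GJM} and its odd analogue, assuming only $k\in L_1$ and $\nabla k\in L_d$ (Corollary \ref{const}). Formally, the case $d=0$ of \eqref{poly} is the formula $\tau((e-e_0)^{2N+1})$ of Avron, Seiler and Simon \cite{ASS} for the index of a pair of projections.

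On quantum Euclidean spaces the dependence on the curvature can be found completely. Let $\pf(\theta,\theta')$ be the polynomial square root of $\det(1+\theta\theta')$ that equals $1$ at $\theta'=0$.

\begin{theorem}[cf. Theorem \ref{pfaff}]\label{C}
In the setting \eqref{ccr}, every admissible $h$ has an integer degree $\deg h$, defined independently of $\theta'$, and
\[
\Ind(h)=(2\pi)^d\,\pf(\theta,\theta')\,\deg h .
\]
\end{theorem}

This explains the value $4\pi^2(1-\theta\theta')$ found in \cite{GJM} for the Bott projection in dimension two.

The proofs use neither pseudo-differential calculus nor residues. We pass to the spectral localizer $tD+h$ of Loring and Schulz-Baldes \cite{LS} (see \cite{SS1} for the semifinite case). Its spectral flow has a semiclassical limit, computed in the spirit of Quillen \cite{Qu} and Getzler \cite{Ge}. The difficulty is that a mollified symmetry need not be close in norm to any symmetry. Two estimates overcome this. First, admissibility forces the spectral subspace on which $(h_0+k_s)^2$ is small to have a trace that is integrable against $s^{-d-1}ds$. This is a semifinite counterpart of Uchiyama's theorem on compact commutators \cite{Uc}, and we use Janson's idea of dividing by the kernel \cite{Ja}. Second, this trace bounds the variation of the spectral flow, uniformly in $t$. We do not claim that the first condition is sufficient for admissibility, and we always take the connection to be smooth.

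Section \ref{pre} contains the preliminaries. Section \ref{osc} relates admissibility to mean oscillation, and Section \ref{loc} studies the localizer. The three theorems are proved in Section \ref{form}.

\section{Preliminaries}\label{pre}
\subsection{Definitions and notations}
Let $\M$ be a von Neumann algebra with separable predual and a normal faithful semifinite trace $\tau$. We write $\mu_v(X)$ for the generalized singular numbers \cite{FK} and $\rk X$ for the trace of the support of $X$. The ideal $\K(\M)$ of compact elements is the norm closure of $L_1(\M)\cap\M$. The rank is subadditive and lower semicontinuous in norm, and $\|X\|_1\le\|X\|\rk X$. Applying this to finite differences gives:
\begin{equation}\label{rank}
\parbox{0.85\textwidth}{if a family is $C^m$ in norm and has rank at most $K$, then it is $C^m$ in $L_1$, and its derivatives of order $m$ have rank at most $2^mK$.}
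\end{equation}

Let $\al$ be a weak$^*$ continuous $\tau$-preserving action of $\R^d$, and let $\theta'$ be a real skew-symmetric matrix. The twisted crossed product $\N$ is generated by $\M$ and unitaries $U(y)=e^{iy\cdot\eta}$ with
\[
U(y)aU(y)^*=\al_y(a),\qquad U(y)U(z)=e^{\frac i2y\cdot\theta'z}U(y+z).
\]
The elements $\int f(y)U(y)dy$ are dense in $L_2(\N)$, and we normalize the dual trace $\hta$ by
\begin{equation}\label{HS}
\Big\|\int f(y)U(y)\,dy\Big\|_2^2=(2\pi)^d\int\|f(y)\|_2^2\,dy .
\end{equation}
The dual action $\hat\al_\zeta$ fixes $\M$, sends $\eta$ to $\eta+\zeta$, and preserves $\hta$. If $\M=\R_\theta$ with the translation action, then $(\N,\hta)$ is the quantum Euclidean space $(\R_\Theta,\tau_\Theta)$ of \cite{GJM}, where $\Theta=\left(\begin{smallmatrix}\theta&-1\\1&\theta'\end{smallmatrix}\right)$.

An element $a\in\M$ is \emph{smooth} if $y\mapsto\al_y(a)$ is $C^\infty$ in norm. We put $\delta_ja=-i\partial_{y_j}\al_y(a)|_{y=0}=[\eta_j,a]$, in the sense of distributions if $a$ is not smooth. Fix smooth self-adjoint $A_j\in\M$, and let
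\[
\xi_j=\eta_j+A_j,\qquad\nabla_ja=\delta_ja+[A_j,a],\qquad R_{jl}=-i\theta'_{jl}+\delta_jA_l-\delta_lA_j+[A_j,A_l].
\]

Let $c_1,\dots,c_d$ be self-adjoint Clifford generators on a space $S$. For even $d$, $S$ is irreducible and $\gamma=(-i)^{d/2}c_1\cdots c_d$. For odd $d$, we take $c_j=c_j^0\oplus(-c_j^0)$ with $(c_j^0)$ irreducible. We tensor $\M$ and $\N$ with $\operatorname{End}(S)$, and their traces with the matrix trace, keeping the same letters. An element is \emph{even} if it commutes with all the $c_j$, and \emph{odd} if it anticommutes with them. The odd self-adjoint unitaries of $\M$, which we call \emph{symmetries}, are exactly the elements \eqref{sym}. We fix a smooth symmetry $h_0$ with $\nabla_jh_0=0$ for all $j$. Thus $h_0$ anticommutes with $D=\sum\xi_jc_j$. We also put $D_0=\sum\eta_jc_j$.

We write $\bc x=(1+|x|^2)^{1/2}$, $F(x)=x/\bc x$ and $F=F(D)$. The Fourier transform is normalized by $g(x)=\int\hat g(y)e^{iy\cdot x}dy$. Constants $C$ may depend on the connection and on the fixed auxiliary functions. If $L,b$ are self-adjoint and $b$ is bounded, then
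\begin{equation}\label{pert}
F(L+b)-F(L)=-\frac1{2\pi}\sum_\pm\int_\R(L+b\pm i\bc\lambda)^{-1}\,b\,(L\pm i\bc\lambda)^{-1}d\lambda .
\end{equation}
The integral converges in norm, and its norm is at most $\|b\|$.

\subsection{Differential forms}
Let $\sigma_1,\dots,\sigma_d$ be Grassmann variables that commute with even elements and anticommute with odd ones. A \emph{form} is a sum of terms $a\sigma_{j_1}\cdots\sigma_{j_m}$, with $a$ even or odd. Such a term has degree $m$, and its parity is that of $a$ plus $m$. Put
\[
\nabla X=\sum_j\sigma_j\nabla_jX,\qquad R=\sum_{j<l}R_{jl}\sigma_j\sigma_l,\qquad\oint a\,\sigma_1\cdots\sigma_d=\tau(ac_1\cdots c_d),
\]
and let $\oint$ vanish in lower degrees. Then $\oint$ is a trace, and $\oint\nabla X=0$ if the coefficients of $X$ in degree $d-1$ and their derivatives are in $L_1$. We have $\nabla R=0$ and $\nabla^2=[R,\cdot\,]$. So for smooth odd $b$, the graded derivation $\nabla_bX=\nabla X+bX-(-1)^{|X|}Xb$ annihilates $\Omega(b)=b^2+\nabla b+R$.

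Let $\mathcal B$ be the set of smooth odd self-adjoint contractions $b$ with $b-h_0\in\K(\M)$. For $b\in\mathcal B$ and $\Psi\in C^\infty[0,1]$, extend $\Psi$ to a test function and put $\Psi(\Omega(b))=\int\hat\Psi(v)e^{iv\Omega(b)}dv$. Since $\nabla b+R$ is nilpotent, the Duhamel expansion of $e^{iv\Omega(b)}$ around $e^{ivb^2}$ is finite. We obtain a continuous homomorphism on $C^\infty[0,1]$ which extends the polynomial calculus. Whenever the integrand is integrable, define
\[
I_\Psi(b)=\int_0^1\oint(b-h_0)\,\Psi\big(\Omega(h_0+r(b-h_0))\big)\,dr .
\]
Finally we fix $0\le\phi\in C_c^\infty(-\frac14,\frac14)$ with $\int_\R\phi(x^2)dx=1$, and set
\begin{equation}\label{Phi}
\Phi(x)=\int_{\R^d}\phi(x+|\zeta|^2)\,d\zeta,\qquad\chi(x)=\int_{-\infty}^x\phi(v^2)\,dv .
\end{equation}

\subsection{The index pairing}
We use the Breuer--Fredholm theory of \cite{BCP,CPRS}, and write $\equiv$ for equality modulo $\K(\N)$. An operator between the ranges of two projections of $\N$ which is invertible modulo $\K(\N)$ has an index $\hta(\ker)-\hta(\operatorname{coker})$. The index is additive under composition, and invariant under compact perturbations and norm continuous deformations. For projections $P\equiv Q$, let $\ind(P,Q)$ be the index of $QP$ from the range of $P$ to that of $Q$. It is additive and homotopy invariant, it equals $\hta(P-Q)$ if $P-Q\in L_1$, and $|\ind(P,Q)|\le\hta(1_{|P-Q|=1})$.

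For a symmetry $h$ write $h^\pm=(1\pm h)/2$ and $k=h-h_0$.

\begin{defi}
A symmetry $h$ is \emph{admissible} if $k\bc D^{-1}\equiv0$ and $Fk+kF\equiv0$. In that case $\Ind(h)$ is the index of $T=h_0^+(1+F)h^+$, from the range of $h^+$ to that of $h_0^+$.
\end{defi}

For admissible $h$ we have $Fh\equiv-hF$, and $f(D)h\equiv f(D)h_0$ for every bounded Borel function $f$ vanishing at infinity. Hence $T^*T\equiv h^+$ and $TT^*\equiv h_0^+$, so the index exists. It is the usual pairing \cite[Definition 2.12]{CGRS}, as the next lemma shows.

\begin{lemma}
Let $h$ be admissible.
\begin{enumerate}
\item[i)] For odd $d$, and $h_0$ corresponding to $u=1$, we have $\Ind(h)=\ind(PuP)$, where $P=1_{[0,\infty)}(\sum\xi_jc_j^0)$.
\item[ii)] For even $d$, let $\hat F$ be the sign of $\left(\begin{smallmatrix}D&\mu\\\mu&-D\end{smallmatrix}\right)$, $\mu>0$, which is odd for $\hat\gamma=\gamma\oplus-\gamma$. Let $\hat e=e\oplus e_0$. Then $\Ind(h)=\ind(\hat e\hat F_+\hat e)$, where $\hat F_\pm=\hat F\hat\gamma^\pm$.
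\end{enumerate}
\end{lemma}
\begin{proof}
i) The range of $h^+$ consists of the vectors $(ux,x)$. In this parametrization $T=1+\frac12(1+F(\sum\xi_jc_j^0))(u-1)\equiv PuP+1-P$.

ii) Put $\hat h=h\oplus-h_0=(2\hat e-1)\hat\gamma$ and $\hat h_0=h_0\oplus-h_0$. The difference $\hat F-(F\oplus-F)$ anticommutes with $\hat h_0$ and has entries in $C_0(D)$. Hence $\hat h_0^+(1+\hat F)\hat h^+$ is a compact perturbation of the direct sum of $T$ and an identity. Both $\hat h_0$ and $\hat\gamma$ anticommute with $\hat F$. So $\sqrt2\hat h_0^+$ and $\sqrt2\hat\gamma^+$ map the range of $1+\hat F$ unitarily onto their own ranges, and $\Ind(h)$ is the index of $\hat\gamma^+(1+\hat F)\hat h^+$. Modulo compacts, this operator is the direct sum of an identity and $\hat e^\perp\hat F_-\hat e^\perp$. As $\hat F_-=\hat F_+^*$ is unitary, the latter has index $\ind(\hat e\hat F_+\hat e)$.
\end{proof}

\subsection{Reduction to commuting generators}\label{red}
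We use the stabilization trick of Packer and Raeburn \cite{PR}. Let $\lambda(y)=e^{iy\cdot\eta'}$ be the twisted regular representation on $L_2(\R^d)$ for the matrix $-\theta'$, and let $\Pi$ be the rank one projection onto a Schwartz function. The unitaries $U(y)\otimes\lambda(y)$ form a group representation which normalizes $\tilde\M=\M\bar\otimes B(L_2(\R^d))$. They satisfy \eqref{HS} in $\N\bar\otimes B(L_2(\R^d))$, which is therefore the untwisted crossed product of $\tilde\M$. The elements
\[
\tilde A_j=A_j\otimes1-1\otimes(\eta_j'-\Pi^\perp\eta_j'\Pi^\perp)
\]
are bounded and smooth, and they give $\tilde\xi_j=\xi_j\otimes1+1\otimes\Pi^\perp\eta_j'\Pi^\perp$. These operators commute with $\Pi$ and restrict to $\xi_j$ on its range. Replace $h_0$ by $h_0\otimes1$, and any $b$ by $b\otimes\Pi+h_0\otimes\Pi^\perp$. Then $k$, $\nabla k$ and the mollification $k_s$ below are simply tensored with $\Pi$. Admissibility, $\Ind$, $I_\Psi$, and the quantities $n$ and $S_t$ of Section \ref{loc} do not change.

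\emph{In Sections \ref{osc} and \ref{loc} we therefore assume $\theta'=0$}, so that the $\eta_j$ commute. By \eqref{HS}, we then have $\|ag(\eta)\|_2=\|a\|_2\|g\|_2$.

\section{Mean oscillation}\label{osc}
\subsection{Mollification}
Fix a radial $0\le\rho\in C_c^\infty(\R^d)$ of integral one, supported in the unit ball. For $a\in\M$ and $0<s\le1$, put
\[
a_s=\int\rho(y)\,e^{isy\cdot\xi}ae^{-isy\cdot\xi}dy,\qquad a_s^\flat=\int\rho(y)\,\al_{sy}(a)\,dy .
\]
From now on $h$ is a symmetry and $k=h-h_0$. Note that $h_s=h_0+k_s$.

\begin{lemma}\label{moll}
The element $h_s$ is a smooth odd self-adjoint contraction, and
\[
\|\nabla_jh_s\|+\|\partial_sh_s\|\le C/s,\qquad\|a_s-a_s^\flat\|\le Cs\|a\|,\qquad1-h_s^2=(k^2)_s-k_s^2 .
\]
If $k\in L_p$ and $\nabla_jk\in L_d+L_p$, where $d\le p<\infty$, then all derivatives of $k_s$ lie in $L_p$, and all derivatives of $1-h_s^2$ lie in $L_{p/2}$. Moreover $k_s\to k$ in $L_p$, $1-h_s^2\to0$ in $L_{p/2}$, and $\nabla_jk_s\to\nabla_jk$ in $L_d+L_p$ as $s\to0$.
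\end{lemma}
\begin{proof}
We have $e^{iy\cdot\xi}=w(y)U(y)$, where $w(y)\in\M$ is the value at $r=1$ of the solution of $\dot w=iw\,\al_{ry}(y\cdot A)$ starting at $1$. The map $(y,z)\mapsto\al_z(w(y))$ is smooth in norm, and $w(0)=1$. In
\[
a_s=s^{-d}\int\rho(y/s)\,w(y)\al_y(a)w(y)^*dy,
\]
all derivatives can be placed on $\rho$ and $w$. This gives the norm estimates and the integrability of the derivatives. The limits follow from Leibniz's rule, from $\delta_jw(0)=0$, and from the strong continuity of $\al$ on $L_q$ for $q<\infty$. Mollifying $h_0k+kh_0=-k^2$ gives the identity for $1-h_s^2$.
\end{proof}

\subsection{Consequences of admissibility}
For a bounded family $(X_t)$ in $\N$, write $X_t\approx0$ if $\int_0^1\mu_v(X_t)dv\to0$ as $t\to0$. Equivalently, $\hta(1_{|X_t|>\eps})\to0$ for every $\eps>0$. These families form a closed ideal in the $C^*$-algebra of bounded families.

\begin{prop}\label{vmo}
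Let $h$ be admissible. Then:
\begin{enumerate}
\item[i)] $[g(t\eta),k]\approx0$ for every continuous $g$ on the radial compactification of $\R^d$;
\item[ii)] $(h_{Kt}-h)\bc{t\eta}^{-1}\approx0$ for every $K>0$;
\item[iii)] $k_s\in\K(\M)$, so that $h_s\in\mathcal B$;
\item[iv)] $\displaystyle\int_0^1\tau(1_{1-h_s^2>\eps})\,\frac{ds}{s^{d+1}}<\infty$ for every $\eps>0$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{pert}, admissibility is unchanged if $D$ is replaced by $D_0$. Let $\nu_j(\zeta)=\zeta_j/|\zeta|$ and $Y_j=[\nu_j(\eta),k]$. Then $Y=\sum c_jY_j\equiv F(D_0)k+kF(D_0)\equiv0$, so $2Y_j=[c_j,Y]$ is compact. Thus $Y_j$ is the sum of an element of $L_2\cap\N$ and an element of arbitrarily small norm.

For a Schwartz function $m$, put $\Gamma_s^m=\int\hat m(\zeta)\hat\al_{\zeta/s}\,d\zeta$. These maps are uniformly bounded on $\N$. On $L_2(\N)$ they multiply the kernel $f(y)$ in \eqref{HS} by $m(y/s)$. As $\nu_j$ is homogeneous,
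\begin{equation}\label{Gam}
\Gamma_s^m(Y_j)=[g_j(s\eta),k],\qquad g_j(x)=\int\hat m(\zeta)\nu_j(x+\zeta)\,d\zeta,\qquad\hat g_j=m\hat\nu_j .
\end{equation}

i) Take $m(y)=e^{-|y|^2}$. By dominated convergence $\Gamma_t^m\to0$ strongly on $L_2(\N)$, so $[g_j(t\eta),k]\approx0$. The map $(g_1,\dots,g_d)$ is the gradient of a strictly convex function. It takes values in the open unit ball and is asymptotic to $x/|x|$. So it separates the points of the compactification, and the Stone--Weierstrass theorem applies.

ii) Let $g=\bc\cdot^{-1}$ and $g_y(x)=e^{-iKy\cdot x}g(x)$. Then
\[
(\al_{Kty}(k)-k)g(t\eta)=U(Kty)[k,g_y(t\eta)]+[g(t\eta),k].
\]
Integrate against $\rho$, and use i) and Lemma \ref{moll}.

iii) For Schwartz functions $f_1,f_2$, define $V_i:L_2(\M)\to L_2(\N)$ by $V_ix=s^{d/2}f_i(s\eta)x$. These are right $\M$-module maps of norm $\|f_i\|_2$. Hence $E_s(X)=V_1^*XV_2$ belongs to $\M$ for $X\in\N$. Pairing with $x\in L_2(\M)$ gives $|\tau(E_s(X)x)|\le s^d\|f_1\|_\infty\|X\|_2\|f_2(s\eta)x\|_2$. Therefore
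\begin{equation}\label{Es}
\|E_s(X)\|\le C\|X\|,\qquad\|E_s(X)\|_2^2\le Cs^d\|X\|_2^2 .
\end{equation}
In particular $E_s$ maps $\K(\N)$ into $\K(\M)$. For $a,a'\in\M$, \eqref{HS} gives
\begin{equation}\label{Eker}
E_s(aU(sv)a')=(2\pi)^d\int\overline{\hat f_1(y)}\,\hat f_2(y-v)\,\al_{-sy}(a)\,\al_{s(v-y)}(a')\,dy .
\end{equation}
The operator $k\bc\eta^{-1}$ is compact, and the factor $\bc\eta$ can be absorbed in $f_2$. So $E_1(k)$ is compact. By \eqref{Eker}, $\int f(y)\al_y(k)dy$ is then compact for every $f\in C_c^\infty$. Since $w$ is norm continuous, a partition of unity shows that $k_s$ is a norm limit of compact elements.

iv) Fix $z_0$ with $|z_0|=3$. Choose $g$ with $\hat g\in C_c^\infty(\R^d\setminus\{0\})$ and $\hat g=1$ on the ball of radius $2$ about $-z_0$. Away from the origin $\hat\nu_j=c\,y_j|y|^{-d-1}$, with $c\ne0$. Put $m_j=c^{-1}\hat g\,y_j|y|^{d-1}$. By \eqref{Gam},
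\[
[g(s\eta),k]=\sum_j\Gamma_s^{m_j}(Y_j).
\]
The functions $m_j$ are supported in an annulus, so $\int_0^1\|\Gamma_s^{m_j}X\|_2^2\,ds/s\le C\|X\|_2^2$.

Now take $\hat f_1=\rho$ and $\hat f_2=\rho(\cdot-z_0)$, and write $a_s^\sharp=\al_{-sz_0}(a_s^\flat)$. By \eqref{Eker}, $E_s(ag(s\eta)a')=(2\pi)^da_s^\flat\,{a'}_s^\sharp$. Hence
\begin{align*}
Z_s:=(2\pi)^{-d}\operatorname{Re}E_s\big([k,[k,g(s\eta)]]\big)
&=\big((k^2)_s^\flat-(k_s^\flat)^2\big)+\big((k^2)_s^\sharp-(k_s^\sharp)^2\big)+(k_s^\flat-k_s^\sharp)^2\\
&\ge(k^2)_s^\flat-(k_s^\flat)^2\ \ge\ 1-h_s^2-Cs .
\end{align*}
Split each $Y_j$ as above and use \eqref{Es}. We get $Z_s\le Z_s'+\eps/4$, where $Z_s'$ is self-adjoint and $\int_0^1\|Z_s'\|_2^2\,s^{-d-1}ds<\infty$. If $Cs\le\eps/4$, then $\tau(1_{1-h_s^2>\eps})\le4\eps^{-2}\|Z_s'\|_2^2$. For $s$ away from $0$ the integrand is bounded, because $s\mapsto1-h_s^2$ is a norm continuous family in $\K(\M)$.
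\end{proof}

\subsection{A Sobolev criterion}
For flat quantum Euclidean spaces, commutator estimates of the following kind are in \cite{MSX}; see also \cite{PWZ}. The proof uses Cwikel's argument \cite{Cw,LSZ}.

\begin{prop}\label{suff}
Let $d\le p<\infty$. If $k\in L_p$ and $\nabla_jk\in L_d+L_p$ for all $j$, then $h$ is admissible.
\end{prop}
\begin{proof}
We first show that, for $r>2$,
\begin{equation}\label{cw}
\mu_v(ag(\eta))\le C_r\,v^{-1/r}\|a\|_r\|g\|_{r,\infty}.
\end{equation}
We may take $a,g\ge0$ of norm one. Let $a_m$ and $g_m$ be their parts with spectrum in $(2^{m-1},2^m]$. By orthogonality, $\sum_{m+n=i}a_mg_n(\eta)$ has norm at most $2^i$. So the terms with $m+n\le\ell$ have a sum of norm at most $2^{\ell+1}$. The remaining terms have a sum whose squared $L_2$-norm is
\[
\sum_{m+n>\ell}\|a_m\|_2^2\|g_n\|_2^2\le C\sum_m\|a_m\|_2^2\,2^{(\ell-m)(2-r)}\le C2^{\ell(2-r)} .
\]
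Thus $\hta(1_{|ag(\eta)|>2^{\ell+2}})\le C2^{-\ell r}$, which is \eqref{cw}.

Since $k\in\K(\M)$, the operator $k\bc\eta^{-1}$ is compact. Let $P_\pm=1_{\pm D_0\ge1}$. Then $F(D_0)k+kF(D_0)\equiv2P_+kP_+-2P_-kP_-$, so it remains to show that $P_\pm kP_\pm$ is compact. Put $X=\sum c_j\delta_jk_s$ and $g(\zeta)=|\zeta|^{-1/2}1_{|\zeta|\ge1}$. The operator $Y=P_\pm k_sP_\pm$ solves $|D_0|Y+Y|D_0|=\pm P_\pm XP_\pm$. From
\[
\frac{\sqrt{xy}}{x+y}=\int_\R\Big(\frac xy\Big)^{iv}\frac{dv}{2\cosh\pi v}
\]
we obtain
\[
Y=\pm\int_\R|D_0|^{iv}P_\pm\,g(\eta)Xg(\eta)\,P_\pm|D_0|^{-iv}\frac{dv}{2\cosh\pi v}.
\]
Now $g\in L_{2q,\infty}$ for $q\ge d$, and $X$ is bounded in $L_d+L_p$ uniformly in $s$. Split $X$, factor each part by polar decomposition, and apply \eqref{cw} with $r=2d$ and $r=2p$. As $d>1$, we get
\[
\int_0^x\mu_v(Y)\,dv\le C\big(x^{1-1/d}+x^{1-1/p}\big)\qquad(x>0).
\]
The left side is weak$^*$ lower semicontinuous in $Y$, so the bound holds for $P_\pm kP_\pm$ as well. Hence $\mu_x(P_\pm kP_\pm)\to0$ as $x\to\infty$.
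\end{proof}

\begin{rem}\label{sharp}
The exponent $d$ is optimal. Let $\M=M_2(L_\infty(\R^d))$ and $A=0$. Put $\varphi(x)=f(x)x_1/|x|$, where $f\in C_c^\infty$ is real and equals $1$ near $0$. Take $u=e^{i\varphi}$, or let $e$ be the projection onto $(\cos\varphi,\sin\varphi)$. Then $k$ has compact support, and $\nabla k$ lies in $L_{d,\infty}$ and in every $L_q$ with $q<d$. Near the origin $h$ is nonconstant and homogeneous of degree zero. So $\tau(1_{1-h_s^2>\eps})\ge cs^d$ for some $\eps,c>0$ and all small $s$. By Proposition \ref{vmo} iv), $h$ is not admissible.
\end{rem}

\section{The spectral localizer}\label{loc}
For $b\in\mathcal B$ put
\[
L_t(b)=tD+b,\qquad\Lambda(b)=1+\sum_j\|\nabla_jb\|,\qquad n(b)=\tau(1_{b^2<3/4})<\infty .
\]

\subsection{The semiclassical limit}
The essential feature of the next estimate is that ii) is uniform in $t$ and proportional to $n(b)$.

\begin{prop}\label{semi}
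There are constants $0<\eps_0\le1$ and $C$ with the following property. Let $b\in\mathcal B$, let $a\in\M$ be odd, and let $0<t\le\eps_0/\Lambda(b)$. Then
\begin{enumerate}
\item[i)] $\hta(1_{|L_t(b)|\le1/2})\le Ct^{-d}n(b)$;
\item[ii)] $|\hta(a\,\phi(L_t(b)^2))|\le C\|a\|\Lambda(b)^dn(b)$;
\item[iii)] $\hta(a\,\phi(L_t(b)^2))\to\oint a\,\Phi(\Omega(b))$ as $t\to0$.
\end{enumerate}
\end{prop}
\begin{proof}
For $z\in\R^d$ put
\[
W(z)=b^2+\sum_jz_jc_j\nabla_jb+\sum_{j<l}z_jz_lc_jc_lR_{jl},\qquad H_t(z)=t^2\sum_j\xi_j^2+W(z).
\]
Then $L_t(b)^2=H_t(t,\dots,t)$. Choose $\eps_0$ so that $\|W(z)-b^2\|\le1/8$ on the cube $Q=\{z:|z_j|\le\eps_0/\Lambda(b)\}$. In what follows $z\in Q$.

\emph{Step 1: counting.} Let $E=1_{H_t(z)\le1/4}$ and $q=1_{b^2<3/4}$. A unit vector $x$ in the range of $E$ satisfies $\sum\|t\xi_jx\|^2+\|bx\|^2\le3/8$. Hence $\|qx\|^2\ge1/2$ and $\|t|\eta|x\|\le C$. If $g$ is the indicator of a sufficiently large fixed ball, it follows that $\|qg(t\eta)x\|\ge1/2$. Therefore
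\[
\hta(E)\le4\|qg(t\eta)\|_2^2=Ct^{-d}n(b).
\]
This proves i).

\emph{Step 2: Clifford symmetry.} Put $f_t(z)=\hta(a\,\phi(H_t(z)))$. By Duhamel's formula, the $z$-derivatives of $\phi(H_t(z))$ of order $m$ have norm at most $C_m\Lambda(b)^m$. Step 1 and \eqref{rank} then give
\begin{equation}\label{der}
|\partial^\beta f_t(z)|\le C_\beta\|a\|\Lambda(b)^{|\beta|}\,t^{-d}n(b).
\end{equation}
Conjugation by $c_j$ changes the sign of $a$, and changes $H_t(z)$ by reversing the sign of $z_j$. So $f_t$ is odd in each variable, and
\begin{equation}\label{cube}
f_t(t,\dots,t)=\int_{[0,t]^d}\partial_1\cdots\partial_df_t(z)\,dz .
\end{equation}
Together with \eqref{der}, this proves ii).

\emph{Step 3: a Weyl law.} Fix $z$, and write $W=W(z)$ and $H_t=H_t(z)$. We claim that
\begin{equation}\label{weyl}
t^df_t(z)\to\tau(a\,\Phi(W))\qquad(t\to0).
\end{equation}
Take $\psi\in C_c(-2,\frac12)$ equal to $1$ on $[-1,\frac14]$, and $g\in C_c(\R^d)$ equal to $1$ on the unit ball. Then $\rk\psi(W)\le n(b)$, so $Z_t=\psi(W)g(t\eta)$ is in $L_2(\N)$.

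Work for a moment modulo families that tend to zero in norm. The smooth element $W$ then commutes with all $C_0$-functions of $t\eta$. The operator $X_t=(1+t^2\sum\xi_j^2)^{-1}$ equals $(1+t^2|\eta|^2)^{-1}$, because $A$ is bounded. Since $(H_t+2)^{-1}=X_t(1+(W+1)X_t)^{-1}$, the operator $\phi(H_t)$ equals the function $\phi(|t\eta|^2+W)$ of these commuting variables. On the support of this function $Z_t=1$. Consequently $\|\phi(H_t)(1-Z_tZ_t^*)\|\to0$, and Step 1 gives
\[
t^df_t(z)=t^d\,\hta\big(Z_t^*a\,\phi(H_t)Z_t\big)+o(1).
\]

The map $x\otimes g\mapsto t^{d/2}xg(t\eta)$ is a unitary from $L_2(\M)\otimes L_2(\R^d,d\zeta)$ onto $L_2(\N)$. Under it, left multiplication by $H_t$ becomes
\[
\sum_j\big(\zeta_j+t(\delta_j+A_j)\big)^2+W .
\]
This converges to $|\zeta|^2+W$ on tensors of smooth vectors with compactly supported functions, which span a core. Strong resolvent convergence gives the limit $\int\tau(a\,\phi(|\zeta|^2+W))d\zeta$, proving \eqref{weyl}.

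\emph{Step 4.} By \eqref{der}, all derivatives of $t^df_t$ are bounded on $Q$ uniformly in $t$. Hence they converge along with \eqref{weyl}. By \eqref{cube},
\[
f_t(t,\dots,t)\to\partial_1\cdots\partial_d\,\tau\big(a\,\Phi(W(z))\big)\big|_{z=0}.
\]
In the Duhamel expansion of $\Phi(W(z))$, the coefficient of $z_1\cdots z_d$ contains each $c_j$ exactly once. So it is the top coefficient of $\Phi(\Omega(b))$ with $\sigma_j$ replaced by $c_j$. In particular that coefficient has finite rank, and iii) follows.
\end{proof}

\subsection{Spectral flow}
Let $b\in\mathcal B$ and $t\Lambda(b)\le\eps_0$. Write $P_t(b)=1_{L_t(b)>0}$. Since $L_t(h_0)^2\ge1$, we have $P_t(h_0)=\chi(L_t(h_0))$. By \eqref{pert}, $\chi(L_t(b))\equiv P_t(h_0)$. By Proposition \ref{semi} i), $\chi(L_t(b))-P_t(b)$ has finite rank. So we can define
\[
S_t(b)=\ind(P_t(b),P_t(h_0))+\hta\big(\chi(L_t(b))-P_t(b)\big).
\]
The following is a standard spectral flow formula (compare \cite{CPS}). We include a proof.

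\begin{lemma}\label{sf}
Let $b(r)$ be a norm $C^1$ path in $\mathcal B$ with $t\Lambda(b(r))\le\eps_0$. Then $\frac d{dr}S_t(b)=\hta(\dot b\,\phi(L_t(b)^2))$. Moreover, $S_t(b)\to I_\Phi(b)$ as $t\to0$, for every $b\in\mathcal B$.
\end{lemma}
\begin{proof}
Write $L=L_t(b(r))$, $B=\chi(L)$ and $Y=B-B^2$. For any projection $P$ with $B-P\in L_1$, we have $S_t=\ind(P,P_t(h_0))+\hta(B-P)$. This expression is unchanged when $B$ is conjugated by a norm continuous path of unitaries in $1+\K(\N)$ starting at $1$. When $B$ changes by an element of $L_1$, it changes by the trace of that element.

The path $B$ is $C^1$ in norm, with compact derivative. The path $Y$ has locally bounded rank, so it is $C^1$ in $L_1$. Solve $\dot v=[\dot B,B]v$ with initial value $1$. Then $v$ is a path of unitaries in $1+\K(\N)$, and
\[
v\,\frac d{dr}(v^*Bv)\,v^*=\dot B-[[\dot B,B],B]=(1-2B)\dot Y+\dot BY+3Y\dot B\in L_1 .
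\]
Hence $\frac d{dr}S_t=\hta((1-2B)\dot Y)+4\hta(Y\dot B)$.

If $X\in L_1$ is a function of $L$ and $f'\in C_c^\infty$, Duhamel's formula gives $\hta(X\frac d{dr}f(L))=\hta(\dot bXf'(L))$. This applies to the second term. It also applies to the first, after writing $Y=Y\psi(L)$ with $\psi\in C_c^\infty(-\frac12,\frac12)$ and using Leibniz's rule. Since $(1-2B)^2+4Y=1$, the sum is $\hta(\dot b\chi'(L))$.

For the last assertion, integrate along the segment from $h_0$ to $b$, on which $n$ and $\Lambda$ are bounded. Then use Proposition \ref{semi} ii), iii) and dominated convergence.
\end{proof}

\subsection{The localizer of a rough symmetry}
By Lemma \ref{moll}, we can fix $K$ such that $t\Lambda(h_s)\le\eps_0$ whenever $Kt\le s\le1$.

\begin{prop}\label{rough}
If $h$ is admissible, then $S_t(h_{Kt})\to\Ind(h)$ as $t\to0$.
\end{prop}
\begin{proof}
Write $x=tD$, $G=x(1+\bc x)^{-1}$ and $L=L_t(h_{Kt})$. Put $X=h^++h^-Gh^+$. Since $X^*X\ge h^+$, the range projection of $X$ is $Q_t=X(X^*X+h^-)^{-1}X^*$. In any $C^*$-algebra in which $h$ anticommutes with $F(x)$, we have
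\begin{equation}\label{model}
X=(1+G)h^+,\qquad Q_t=\tfrac12\big(1+(x+h)\bc x^{-1}\big).
\end{equation}
Here we used $2G(1+G^2)^{-1}=F(x)$ and $(1-G^2)(1+G^2)^{-1}=\bc x^{-1}$. Define $X_0$ likewise from $h_0$. For $h_0$, \eqref{model} holds exactly, and the range projection of $X_0$ is $P_t(h_0)$.

\emph{Step 1: $\ind(Q_t,P_t(h_0))=\Ind(h)$ for every $t$.} By admissibility, \eqref{model} holds modulo $\K(\N)$, and $Q_t\equiv P_t(h_0)$. The operators $X$ and $X_0$ are isomorphisms from the ranges of $h^+$ and $h_0^+$ onto their own ranges. So the index in question is that of
\[
X_0^*X\equiv h_0^+(1+G)^2h^+=(1+G^2)\,h_0^+(1+F(x))h^+ .
\]
The factor $1+G^2$ is invertible and commutes with $h_0$. Also $F(tD)-F(D)$ is an odd $C_0$-function of $D$, whence $h_0^+(F(tD)-F(D))h^+\equiv0$. This proves the claim.

\emph{Step 2: $P_t(h_{Kt})\approx Q_t$.} By \eqref{pert}, $\|F(tD)-F(tD_0)\|\le Ct$. Proposition \ref{vmo} i) therefore gives $F(x)h\approx-hF(x)$. Proposition \ref{vmo} ii) and \eqref{pert} give $F(L)\approx F(x+h)$.

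Apply \eqref{pert} to $x$ and $h$, and expand $(x+h\pm i\bc\lambda)^{-1}$ in a Neumann series for $\lambda\ne0$. This writes $F(x+h)$ as a norm limit, uniform in $t$, of polynomials in $h$ and in functions $f(x)$ with $f\in C[-\infty,\infty]$. So modulo $\approx$ it may be computed in the crossed product $C[-\infty,\infty]\rtimes\Z_2$, where $h$ anticommutes with $x$ and $(x+h)^2=1+x^2$. We obtain
\[
F(L)\approx(x+h)(2+x^2)^{-1/2}.
\]
In the quotient algebra, the square of this element is at least $1/2=F(1)^2$. It follows that $\hta(1_{|L|\le1/2})\to0$. By \eqref{model}, it also follows that $\chi(L)\approx Q_t$. Hence $P_t(h_{Kt})\approx Q_t$.

Combining the two steps,
\[
|S_t(h_{Kt})-\Ind(h)|\le\hta\big(1_{|P_t(h_{Kt})-Q_t|=1}\big)+\hta(1_{|L|\le1/2})\to0 .\qedhere
\]
\end{proof}

\section{Local index formula}\label{form}
By Section \ref{red}, the matrix $\theta'$ is again arbitrary.

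\subsection{Admissible symmetries}
\begin{theorem}\label{main}
Let $h$ be admissible. For $0<s\le1$,
\[
|\Ind(h)-I_\Phi(h_s)|\le C\int_0^sn(h_v)\,\frac{dv}{v^{d+1}}<\infty .
\]
In particular $\Ind(h)=\lim_{s\to0}I_\Phi(h_s)$.
\end{theorem}
\begin{proof}
The integral is finite by Proposition \ref{vmo} iv). Apply Lemma \ref{sf} to the path $v\mapsto h_v$, and then use Proposition \ref{semi} ii) and Lemma \ref{moll}. For $Kt\le s'\le s$ this gives
\begin{equation}\label{var}
|S_t(h_s)-S_t(h_{s'})|\le C\int_{s'}^s\|\partial_vh_v\|\Lambda(h_v)^dn(h_v)\,dv\le C\int_{s'}^sn(h_v)\frac{dv}{v^{d+1}} .
\end{equation}
Take $s'=Kt$ and let $t\to0$. Then $S_t(h_s)\to I_\Phi(h_s)$ by Lemma \ref{sf}, and $S_t(h_{Kt})\to\Ind(h)$ by Proposition \ref{rough}.
\end{proof}

\subsection{Sobolev symmetries}
In this subsection $h$, $p$ and $N$ are as in Theorem \ref{B}. We begin with a form of H\"older's inequality.

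\begin{lemma}\label{hol}
Consider a product of elements of $\M$, of $m_1$ elements of $L_{p/2}\cap\M$, of $m_2$ elements of $L_p\cap\M$, and of $m_3\le d$ elements of $L_d+L_p$, in any order. Suppose that its \emph{weight} $2m_1+m_2+m_3$ is at least $p$. Then its $L_1$-norm is bounded by a constant times the product of the norms of the factors.

Suppose further that the factors vary within bounded sets, that the $m_3$ factors converge in $L_d+L_p$, and that one of the $m_1+m_2$ factors tends to $0$ in $L_{p/2}$ or $L_p$, respectively. Then the product tends to $0$ in $L_1$.
\end{lemma}
\begin{proof}
We have $L_d+L_p=(L_1\cap L_d)+(L_p\cap\M)$, with equivalent norms. Expand the product accordingly. If a term has $m\ge1$ factors from $L_1\cap L_d$, these all lie in $L_m$, and H\"older's inequality applies. Otherwise it applies after multiplying the exponents $p/2$ and $p$ by $(2m_1+m_2+m_3)/p\ge1$. For the second assertion, density allows us to take the $m_3$ factors fixed in $L_p\cap\M$. Only the second case then occurs, and all the exponents in it are finite.
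\end{proof}

Put $b_r=h_0+rk_s$. Then
\begin{equation}\label{Gr}
G:=1-\Omega(b_r)=\big(r(1-r)k_s^2+r(1-h_s^2)\big)-r\nabla k_s-R .
\end{equation}
The terms of degree $0,1,2$ have weight $2,1,0$. So the part of $G^m$ of degree $j$ has weight $2m-j$. In particular, every coefficient of $k_sG^N$ has weight at least $2N+1-d\ge p$.

\begin{lemma}\label{stokes}
Let $\Psi=(1-x)^{N+1}\Psi_1$ with $\Psi_1\in C^\infty[0,1]$. Then
\[
I_{2x\Psi'+(1-d)\Psi}(h_s)=\oint h_s\Psi(\Omega(h_s)),
\]
and this number tends to $0$ as $s\to0$.
\end{lemma}
\begin{proof}
Both sides are continuous in $\Psi_1$, so for the identity we may take $\Psi=(1-x)^{m+1}$ with $m\ge N$. Write $\Omega=\Omega(b_r)$, and let $\mathsf N$ be the derivation which multiplies a form by its degree. Then
\[
\partial_r\Omega=\nabla_{b_r}k_s,\qquad\nabla_{b_r}b_r=2\Omega-\mathsf N\Omega,\qquad\nabla_{b_r}G=0 .
\]
For $i+j=m$, the coefficients of the even form $k_sG^jb_rG^i$ and their derivatives are in $L_1$, by Lemma \ref{moll} and the weight count. So $\oint\nabla_{b_r}(k_sG^jb_rG^i)=0$, which means that
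\[
\oint b_rG^i(\partial_r\Omega)G^j=\oint k_sG^j(2\Omega-\mathsf N\Omega)G^i .
\]
Summing over $i+j=m$ gives
\[
\partial_r\oint b_r\Psi(\Omega)=\oint k_s\big(\Psi(\Omega)+2\Omega\Psi'(\Omega)-\mathsf N\Psi(\Omega)\big).
\]
Under $\oint$ we may replace $\mathsf N$ by $d$. Now integrate over $r$. At $r=0$ there is no contribution, since $R^{m+1}=0$.

For the limit, write $\Psi(\Omega(h_s))=G^{N+1}\Psi_1(\Omega(h_s))$ with $r=1$ in \eqref{Gr}, and insert the Duhamel expansion of the last factor. Each resulting product of degree $d$ has weight greater than $p$, and has at most $d$ factors $\nabla k_s$. It also has at least one factor $1-h_s^2$, because $N+1>d$. Lemmas \ref{moll} and \ref{hol} and dominated convergence finish the proof.
\end{proof}

Put $\kappa_{d,N}=\pi^{(d-1)/2}\Gamma(N+\frac{3-d}2)/N!$.

\begin{theorem}\label{sob}
Under the hypotheses of Theorem \ref{B}, $h$ is admissible and
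\[
\Ind(h)=\kappa_{d,N}\int_0^1\oint k\,\big(r(1-r)k^2-r\nabla k-R\big)^Ndr .
\]
\end{theorem}
\begin{proof}
Admissibility is Proposition \ref{suff}. Let $\phi_N$ be the multiple of $(1-x)_+^{N-d/2}$ with $\int_\R\phi_N(x^2)dx=1$. Two beta integrals give
\[
\int_{\R^d}\phi_N(x+|\zeta|^2)\,d\zeta=\kappa_{d,N}(1-x)^N,\qquad0\le x\le1 .
\]
Define $\psi$ on $[0,\infty)$ by $y\psi(y^2)=\int_0^y(\phi-\phi_N)(v^2)dv$, so that $2x\psi'+\psi=\phi-\phi_N$. Since $\phi$ and $\phi_N$ have the same normalization, $\psi=(1-x)_+^{N+1-d/2}\psi_1$ with $\psi_1\in C^\infty[0,1]$.

Put $\Psi(x)=\int\psi(x+|\zeta|^2)d\zeta$. The substitution $\zeta=\sqrt{1-x}\,\zeta'$ shows that $\Psi$ has the form required in Lemma \ref{stokes}. Differentiating $\lambda\int\psi(\lambda^2(x+|\zeta|^2))d\zeta=\lambda^{1-d}\Psi(\lambda^2x)$ at $\lambda=1$ gives
\[
\Phi-\kappa_{d,N}(1-x)^N=2x\Psi'+(1-d)\Psi\quad\text{on }[0,1].
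\]
By Theorem \ref{main} and Lemma \ref{stokes}, $\Ind(h)=\kappa_{d,N}\lim_{s\to0}I_{(1-x)^N}(h_s)$. By \eqref{Gr} and Lemmas \ref{moll} and \ref{hol}, this limit is the stated integral.
\end{proof}

\subsection{Constant curvature}
Let $A=0$ and $\omega=\frac i2\sum_{j,l}\theta'_{jl}c_jc_l$, and write $da=\sum_jc_j\delta_ja$. In the odd formula below, $c_j$ stands for $c_j^0$ and the matrix trace is taken on one irreducible module.

\begin{cor}\label{const}
Suppose that $k\in L_1$ and $\delta_jk\in L_d$ for all $j$. If $d$ is even, then
\[
\Ind(h)=\pi^{\frac d2}\sum_{2m+2l=d}\frac{(-1)^m}{m!\,l!}\,\tau\big(\gamma(e-e_0)(de)^{2m}\omega^l\big).
\]
If $d$ is odd, then
\[
\Ind(h)=-\pi^{\frac{d-1}2}\sum_{2m+2l+1=d}\frac{(-1)^mm!}{(2m+1)!\,l!}\,\tau\big((u^*-1)\,du\,(du^*du)^m\omega^l\big).
\]
\end{cor}
\begin{proof}
Regard $\omega$ as the closed central form $-R$. For $j=d-2l$ put
\[
J_{j,n}=\kappa_{j,n}\int_0^1\oint k\big(r(1-r)k^2-r\nabla k\big)^n\omega^l\,dr .
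\]
Theorem \ref{sob} with $p=N=d$ and the binomial theorem give $\Ind(h)=\sum_l\frac{\pi^l}{l!}J_{d-2l,d-l}$.

Let $l\ge1$ and $n\ge j$. Repeat the computation of Lemma \ref{stokes} with $R$ replaced by $0$, with $\oint X$ replaced by $\oint X\omega^l$, with $d$ replaced by $j$, and with $\Psi=(1-x)^{n+1}$. All terms are integrable because $k\in L_1$. We can let $s\to0$ by H\"older's inequality: $k_s\to k$ and $1-h_s^2\to0$ in every $L_q$ with $1\le q<\infty$, and only $j<d$ derivatives occur. Since
\[
2x\Psi'+(1-j)\Psi=(2n+3-j)(1-x)^{n+1}-2(n+1)(1-x)^n,
\]
the result is $J_{j,n+1}=J_{j,n}$. Lowering $n$ to $j$, we find
\[
\Ind(h)=\pi^{\frac{d-1}2}\sum_{j+2l=d}\frac{(-1)^j\,\Gamma(\frac{j+1}2)}{2\,j!\,l!}\oint k(\nabla k)^j\omega^l .
\]

Each product here has exactly $d$ Grassmann variables. We may replace them by the $c_j$, because terms with a repeated generator have trace zero. For even $d$, substitute $k=2(e-e_0)\gamma$ and $(\nabla k)^2=-4(de)^2$. For odd $d$, the diagonal blocks of $(-1)^mk(\nabla k)^{2m+1}$ are
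\[
-(u-1)\,du^*(du\,du^*)^m\qquad\text{and}\qquad(u^*-1)\,du\,(du^*du)^m .
\]
They contribute equally, as one sees by mollifying and integrating by parts.
\end{proof}

\begin{rem}
For the projections considered in \cite{GJM}, integration by parts allows us to replace $e-e_0$ by $e$ in the terms with $m\ge1$. The coefficient $(-1)^m/m!$ is the product of $1/(2m)!$, from the cocycle computed there, and $(-1)^m(2m)!/m!$, from the Chern character. The second factor is missing from the index formula displayed in the preprint. For $d=N=2$ and $p=3$, Theorem \ref{sob} reads
\[
\Ind(h)=\pi\,\tau\big(\gamma(e-e_0)^3\omega-\gamma(e-e_0)(de)^2\big).
\]
This applies directly to the Bott projection, which is not integrable and was treated in \cite{GJM} by a separate approximation.
\end{rem}

\subsection{Quantum Euclidean spaces}
Let $\M=M_n(\R_\theta)$ with the translation action, and let $A=0$. The mollification $h_s$ does not depend on $\theta'$. We write $I_\Phi^{\theta'}$ to show the dependence of $I_\Phi$ on $\theta'$. We need two standard facts. First, $\int\al_y(q)dy=\tau_\theta(q)1$ for $0\le q\in L_1(\R_\theta)$. Second, if $\det\Theta=\det(1+\theta\theta')$ is nonzero, then $\R_\Theta\cong B(L_2(\R^d))$ and $\tau_\Theta=(2\pi)^d|\pf(\theta,\theta')|\operatorname{Tr}$; see \cite[Section 2]{GJM}.

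\begin{theorem}\label{pfaff}
Let $h$ be admissible for a given $\theta'$. Then $\deg h:=(2\pi)^{-d}I^0_\Phi(h_s)$ is an integer, independent of $s$ for small $s$, and
\[
\Ind(h)=(2\pi)^d\,\pf(\theta,\theta')\,\deg h .
\]
\end{theorem}
\begin{proof}
We first show that $a_s:=1-h_s^2$ tends to $0$ in norm. Suppose that $\|a_s\|>4\eps$. By Lemma \ref{moll}, there is $c>0$ depending on $\eps$ but not on $s$ such that, for all $v\in[(1-c)s,s]$,
\[
\|a_v\|>3\eps,\qquad\|\al_y(a_v)-a_v\|\le\eps\quad(|y|\le cv).
\]
Let $q=1_{a_v>\eps}$. Averaging $\al_y(a_v)\le\eps+\al_y(q)$ over $|y|\le cv$ gives $3\eps\le2\eps+C(cv)^{-d}\tau(q)$. So the interval $[(1-c)s,s]$ contributes a fixed positive amount to the integral in Proposition \ref{vmo} iv). This is impossible for small $s$.

Thus $n(h_s)=0$ for small $s$. Fix such an $s$, and let $\theta''$ be any skew-symmetric matrix with $\pf(\theta,\theta'')\ne0$. By Proposition \ref{semi} i), for small $t$ the number $S_t(h_s)$ formed with $\theta''$ is the index of a pair of projections. So it lies in the discrete set $(2\pi)^d\pf(\theta,\theta'')\Z$. By Lemma \ref{sf}, so does its limit $I_\Phi^{\theta''}(h_s)$.

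Since the curvature is central and nilpotent, $I_\Phi^{\theta''}(h_s)$ is a polynomial in $\theta''$. Its quotient by $(2\pi)^d\pf(\theta,\theta'')$ is continuous and integer valued near $\theta''=0$, and hence constant there. It follows that
\[
I_\Phi^{\theta''}(h_s)=\pf(\theta,\theta'')\,I_\Phi^0(h_s)\quad\text{for all }\theta'',\qquad I_\Phi^0(h_s)\in(2\pi)^d\Z .
\]
By \eqref{var} and Lemma \ref{sf}, $I_\Phi^0(h_s)$ does not depend on small $s$. Now apply Theorem \ref{main}.
\end{proof}

\end{document}
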